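\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\boldsymbol B}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The parabolic Dirichlet problem: a short proof]{A short proof of solvability of the Dirichlet problem for parabolic operators satisfying a small Carleson condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dindo\v{s} and Hwang proved that the Dirichlet problem for $u_t-\di(A\nabla u)-\B\cdot\nabla u=0$ on a time-varying domain is solvable in $L^p$, $2\le p\le\infty$, when the boundary has small constant and the coefficients satisfy a small Carleson condition. We give a short proof, based on a single energy identity, which bounds the solution pointwise by a maximal function of its data. It uses no square function, Green's function or perturbation theorem, and it reaches any prescribed $p>1$. We also prove the doubling and reverse H\"older properties of the parabolic measure.
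\end{abstract}

\maketitle

\section{Introduction}

For elliptic operators in Lipschitz domains, a Carleson condition on the coefficients suffices to solve the Dirichlet problem. Kenig and Pipher \cite{KP} obtained solvability in some $L^p$. Dindo\v{s}, Petermichl and Pipher \cite{DPP} showed that any given $p>1$ is reached if the Carleson norm and the Lipschitz constant are small. The parabolic counterpart concerns the equation
\[
\LL u:=u_t-\di(A\nabla u)-\B\cdot\nabla u=0
\]
in a time-varying domain $\Omega$ of Lewis--Murray type \cite{LM}. With $\delta$ the parabolic distance to $\partial\Omega$, the hypothesis is that
\begin{equation}\label{mu}
d\mu=\Big[\delta(Z)^{-1}\max_{i,j}\Big(\osc_{B_{\delta(Z)/2}(Z)}a_{ij}\Big)^2+\delta(Z)\sup_{B_{\delta(Z)/2}(Z)}|\B|^2\Big]dZ
\end{equation}
is a Carleson measure.

Solvability for some large $p$ goes back to Hofmann and Lewis \cite{HL} and Rivera-Noriega \cite{Rn}; see also \cite{DPP2}. Solvability for all $p\ge2$ under a smallness assumption is the main theorem of Dindo\v{s} and Hwang \cite{DH}. Their proof estimates the square function and controls $u_t$ by an area function and second derivative estimates. It then recovers the non-tangential maximal function through a stopping time theorem from \cite{Rn}. Rough coefficients are reached by perturbation theory \cite{Sw,HL}, and doubling is quoted from \cite{HL}. Dindo\v{s}, Dyer and Hwang \cite{DDH} extended the theorem to all $p>1$ and to more domains, using $p$-adapted square and area functions. We know of no other proof of the theorem; see \cite{DLP} for a recent account.

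Our proof has three steps. Fix $1<\gamma<q<2$ and flatten the boundary to $\{x_0=0\}$. First, we write down a function $\Psi\approx x_0$ which solves the adjoint equation up to the divergence of a Carleson term. Second, we test the subsolution $|u|^\gamma$ against $\Psi$ times a Gaussian. If $f$ denotes the boundary values, this gives
\[
|u(Z)|^\gamma\le C_\eta\fint|f|^\gamma+\eta\fint N(u)^\gamma
\]
with $\eta$ as small as we please, the averages being over cubes below $Z$. Third, let $\MM_q f$ be the $L^q$ maximal function. Averages of $(\MM_qf)^\gamma$ are controlled by $(\MM_qf)^\gamma$ itself. So the best constant in the pointwise bound $N(u)\le K\MM_qf$ satisfies $K^\gamma\le C+K^\gamma/2$.

From the theory of parabolic equations we use only interior estimates, the maximum principle and the continuous Dirichlet problem. From real analysis we use the maximal theorem, Carleson's embedding, and a standard lemma on mollifications of the graph function.

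Several ingredients have a history. The weight $x_0/a_{00}$, the mollification of $A$ and the use of powers below $2$ come from \cite{KP,DPP}. Our $\Psi$ condenses the repeated integrations by parts of those papers and of \cite{HL,DH}. Feneuil \cite{Fe} makes $x_0$ an approximate solution in the elliptic case by a change of variables. Combining frozen coefficients with a maximal function is in the spirit of \cite{CP}, and the third step rests on the observation of Coifman and Rochberg \cite{CR}. For elliptic operators with small Carleson norm, a different approach through Green's functions appears in \cite{BTZ,BES}; our doubling argument has a similar flavor. Summation in time by exponential decay is used for instance in \cite{DLP}. What we believe to be new is the local inequality above and the direct passage from it to the theorem.

Section 2 fixes the setting. Section 3 states the theorem and deduces the $L^p$ estimate from a pointwise bound. Section 4 lists the classical tools. The local inequality is proved in Section 5 and the pointwise bound in Section 6. Section 7 treats the parabolic measure.

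\section{Preliminaries}

\subsection{Admissible parabolic domains}
We write points of $\R^{n+1}$ as $Z=(X,t)=(x_0,z)$, where $X=(x_0,x)\in\R\times\R^{n-1}$ and $z=(x,t)$. The operators $\nabla$ and $\di$ act in $X$, and $e_0$ is the unit vector of the $x_0$-axis. Balls $B_r(Z)$ refer to the metric $d((X,t),(Y,s))=(|X-Y|^2+|t-s|)^{1/2}$. We put
\[
Q_r(z)=\{(y,s):|y_i-x_i|<r,\ |s-t|<r^2\},\qquad T_r(z)=(0,r)\times Q_r(z),
\]
and omit the center when it is the origin. The top and sides of a box $T$ form the set $\partial'T=\partial T\cap\{x_0>0\}$. The domains are those of \cite{DH}.

\begin{definition}
An open set $\Omega\subset\R^{n+1}$ whose time slices are bounded connected Lipschitz domains is \emph{admissible}, with character $(L,N,C_0)$ and scale $r_\Omega$, if the following holds. For each $\tau$ there is $\ell\in[r_\Omega/C_0,C_0r_\Omega]$ such that $\partial\Omega\cap\{|t-\tau|\le\ell^2\}$ is covered by at most $N$ cylinders. After a translation and a spatial rotation each of them is
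\[
\mathcal Z_\ell=\{|x|\le\ell,\ |t|\le\ell^2,\ |x_0|\le(L+1)\ell\},
\]
and within $\mathcal Z_{8\ell}$ the set $\Omega$ is the region above a graph $x_0=\phi(z)$ with $\phi(0)=0$ and
\begin{equation}\label{graph}
|\phi(x,t)-\phi(y,s)|\le L(|x-y|+|t-s|^{1/2}),\qquad \|D^t_{1/2}\phi\|_*\le L.
\end{equation}
Here $D^t_{1/2}\phi(x,t)=c\int(\phi(x,s)-\phi(x,t))|s-t|^{-3/2}ds$, integrated over the time interval of $\mathcal Z_{8\ell}$, and $\|\cdot\|_*$ is the BMO norm over parabolic cubes in the domain of $\phi$.
\end{definition}

The slices have uniformly bounded diameter. On $\partial\Omega$ we use the measure $d\sigma=d\mathcal H^{n-1}dt$ and the surface balls $\Delta_r(\xi)=\partial\Omega\cap B_r(\xi)$.

\subsection{The Carleson condition and the pullback}
The coefficients are real and measurable, with $Aw\cdot w\ge\lambda|w|^2$ and $|A|\le\Lambda$. No symmetry is assumed. Let $\|\mu\|_{C,r_0}$ be the supremum of $\mu(\Omega\cap B_r(\xi))/\sigma(\Delta_r(\xi))$ over $\xi\in\partial\Omega$ and $r\le r_0$. We write $\|\mu\|_C$ when all radii up to the diameter of the slices are allowed. Averaging \eqref{mu} over $B_{\delta(Z)/4}(Z)$ shows that $\delta|\B|\le C\|\mu\|_C^{1/2}$.

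In flat coordinates we use the following condition. It is invariant under parabolic dilations and passes to smaller boxes.

\begin{definition}
Let the coefficients be defined on $T_{2r}(y)$. With $W(Z)=B_{x_0/20}(Z)$, put
\[
\alpha(Z)=\osc_{W(Z)}A+x_0\sup_{W(Z)}|\B|.
\]
We call $\LL$ \emph{$\e$-small} on $T=T_r(y)$ if $\alpha^2\le\e$ in $T$ and
\[
\int_{T\cap T_s(z)}\alpha^2\,\frac{dZ}{x_0}\le\e s^{n+1}\qquad\text{for all }z\in\R^n,\ s>0.
\]
\end{definition}

The usual flattening rests on the following fact \cite[Lemma A]{HL}. Let $\psi$ be compactly supported and satisfy \eqref{graph} on all of $\R^n$. Fix an even, nonnegative $P\in C_0^\infty(Q_1)$ of integral one, let $P_r(x,t)=r^{-n-1}P(x/r,t/r^2)$, and set $\Phi(x_0,z)=P_{x_0}*\psi(z)$. Then for $k+2l\ge2$ the function $g=x_0^{k+2l-1}|\nabla^k\partial_t^l\Phi|$ satisfies
\begin{equation}\label{lemA}
g\le CL,\qquad \int_{T_s(z)}g^2\,\frac{dZ}{x_0}\le CL^2s^{n+1},
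\end{equation}
with $C=C(n,k,l)$. The powers of $L$ follow by homogeneity. Since all higher derivatives are covered, Sobolev's inequality allows us to replace $g(Z)$ by $\sup_{W(Z)}g$.

\begin{lemma}\label{L:chart}
Let $\max\{L^2,\|\mu\|_{C,r_0}\}<\e$, with $\e$ small depending on $n$. There is $R>0$, depending on $r_0$ and the character and scale of $\Omega$, with the following property. For each $\xi\in\partial\Omega$ there is a map $\rho$ of $\overline{T_R}$ onto a neighborhood of $\xi=\rho(0)$ in $\overline\Omega$. It acts on time by a translation, is bi-Lipschitz with constant $2$, and satisfies $\delta\circ\rho\approx x_0$ and $d\sigma\approx dz$ on $Q_R$. It pulls $\LL$ back to an operator of the same form, with constants $\lambda/2$ and $2\Lambda$, which is $C(n,\lambda,\Lambda)\e$-small on $T_R$.
\end{lemma}

\begin{proof}
Take a cylinder containing $\xi$ and move $\xi$ to the origin. Let $\psi=\chi\phi$, where $\chi$ is a smooth cutoff supported in $Q_{c\ell}$ and equal to $1$ on $Q_{c\ell/2}$. As $|\phi|\le CL\ell$, the integral formula shows that the half derivative of $\psi$ on the whole line is $\chi D^t_{1/2}\phi+O(L)$. By symmetry of the kernel,
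\[
\int\chi D^t_{1/2}\phi=\int\phi D^t_{1/2}\chi=O(L\ell^{n+1}).
\]
So $D^t_{1/2}\phi$ has mean $O(L)$ on $Q_{c\ell}$, and hence $\|\chi D^t_{1/2}\phi\|_*\le CL$. Thus $\psi$ satisfies \eqref{graph} globally, with constant $CL$.

Put $\rho(x_0,z)=(x_0+\Phi(x_0,z),z)$. Since $\Phi$ is $CL$-Lipschitz for $d$, the geometric assertions hold once $R$ is a small multiple of $\min\{\ell,r_0\}$. If $G=I+O(L)$ is the spatial Jacobian matrix of $\rho$, the new coefficients are
\[
\hat A=G^{-1}(A\circ\rho)G^{-T},\qquad \hat\B=G^{-1}(\B\circ\rho+\Phi_te_0)+\hat A^T\nabla\log\det G.
\]
For every $Y\in W(Z)$, the set $\rho(W(Z))$ lies in the ball of radius $\delta(\rho(Y))/2$ about $\rho(Y)$. Writing $\mu'$ for the density of $\mu$, we get
\[
\hat\alpha(Z)^2\le Cx_0\,\mu'(\rho(Y))+C\sup_{W(Z)}\big(x_0|\nabla^2\Phi|+x_0|\Phi_t|+x_0^2|\nabla\Phi_t|\big)^2.
\]
The last term is handled by \eqref{lemA}. For the first, take $Y=Z$ to get the Carleson bound, and average in $Y$ to get the pointwise bound.
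\end{proof}

We call $\rho$ the \emph{chart} at $\xi$, and we identify $\overline{T_R}$ with its image.

\subsection{Cones and maximal functions}
Fix any $\kappa>1$. For $\xi\in\partial\Omega$ let
\[
\Gamma(\xi)=\{Z\in\Omega:d(Z,\xi)<\kappa\delta(Z)\},\qquad N(u)(\xi)=\sup_{\Gamma(\xi)}|u|.
\]
For suitable $\kappa$ these regions contain the local coordinate cones of \cite{DH}. For a function on a box $T=T_r(z)$ we use
\[
u^*(y)=\sup\{|u(y_0,y')|:(y_0,y')\in T,\ y\in Q_{y_0}(y')\},
\]
which is zero outside $Q_{2r}(z)$. Finally, $\MM_qf(y)=\sup_{Q\ni y}(\fint_Q|f|^q)^{1/q}$, the supremum being over parabolic cubes.

\subsection{$L^p$ solvability and the parabolic measure}
Let $C_0(\partial\Omega)$ consist of the continuous functions that tend to zero as $|t|\to\infty$. As in \cite{DH,HL}, the starting point is that each $f\in C_0(\partial\Omega)$ has a unique solution $u\in C_0(\overline\Omega)$. It is given by $u(Z)=\int f\,d\omega^Z$, where $\omega^Z$ is the parabolic measure. The $L^p$ Dirichlet problem is \emph{solvable} if these solutions satisfy
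\begin{equation}\label{Dp}
\|N(u)\|_{L^p(d\sigma)}\le C\|f\|_{L^p(d\sigma)}.
\end{equation}
For $p<\infty$ the solution operator then extends to $L^p$ by density.

For the parabolic measure we follow the conventions of \cite{DPP2}. Let $\Delta_\varrho=\Delta_\varrho(Y,s)$, with $\varrho$ at most a fixed multiple of the diameter of the slices. Let $Z^+$ be a corkscrew point, that is, a point at time $s+2\varrho^2$ with $\delta(Z^+)\approx d(Z^+,(Y,s))\approx\varrho$. The measure is \emph{doubling} if $\omega^{Z^+}(2\Delta)\le C\omega^{Z^+}(\Delta)$ for all surface balls $\Delta\subset\Delta_\varrho$. It belongs to $B_p(d\sigma)$ if $d\omega^{Z^+}=k\,d\sigma$ and $(\fint_\Delta k^p\,d\sigma)^{1/p}\le C\fint_\Delta k\,d\sigma$ for these balls. In both cases $C$ must be independent of $\Delta_\varrho$.

\section{The main results}

Fix $1<q<2$, and let $q'=q/(q-1)$ and $\gamma=(1+q)/2$. A constant is \emph{structural} if it depends only on $n,\lambda,\Lambda,q$.

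\begin{theorem}\label{T:main}
There is a structural $\e>0$ with the following property. Let $\Omega$ be admissible with character $(L,N,C_0)$, let \eqref{mu} be a Carleson measure, and suppose that $\max\{L^2,\|\mu\|_{C,r_0}\}<\e$ for some $r_0>0$. Then
\begin{itemize}
\item[(a)] the $L^p$ Dirichlet problem is solvable for every $q<p\le\infty$;
\item[(b)] the parabolic measure is doubling and belongs to $B_{q'}(d\sigma)\subset B_2(d\sigma)\subset A_\infty(d\sigma)$.
\end{itemize}
The constants depend on $n,\lambda,\Lambda,p,q,r_0$, the character and scale of $\Omega$, the aperture and corkscrew constants, and $\|\mu\|_C$.
\end{theorem}

The choice $q=3/2$ gives \cite[Theorem 3.1]{DH}.

\medskip
\noindent\emph{Remark.} The norm $\|\mu\|_C$ enters only through the interior bound for $\delta|\B|$. It is not listed among the parameters in \cite{DH}, but it cannot be omitted. Over the unit ball take $A=I$, and let $\B=-jX$ for $|X|<1/2$, $t>0$, and $\B=0$ elsewhere. Then $\|\mu\|_{C,r_0}=0$ for small $r_0$. The first Dirichlet eigenvalue $\nu_j$ of $-\Delta+jX\cdot\nabla$ in $\{|X|<1/2\}$ tends to zero. For a fixed nonzero $f\ge0$ supported in $\{t<0\}$, comparison with the eigenfunction gives $u(0,t)\ge ce^{-\nu_jt}$ for $t>0$. Hence $\|N(u)\|_p\to\infty$ as $j\to\infty$, for every finite $p$.
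\medskip

Part (a) follows from a pointwise bound for data of small support, which is proved in Section 6.

\begin{proposition}\label{P:point}
If $\e$ is small enough, there are structural constants $M,C$ such that the following holds in every chart. Let $r\le R/(4M)$, let $f$ be continuous and supported in $Q_r$, and put
\[
a=\Big(\fint_{Q_r}|f|^q\Big)^{1/q},\qquad m(x_0,z)=a+\sup_{s\ge x_0}\Big(\fint_{Q_s(z)}|f|^q\Big)^{1/q}.
\]
Then the solution with data $f$ satisfies
\begin{equation}\label{point}
|u|\le Cm\quad\text{in }T_{2r},\qquad |u|\le Ca\quad\text{in }\Omega\setminus T_{2r}.
\end{equation}
Moreover $u=0$ for $t\le-r^2$ and, with constants as in Theorem \ref{T:main},
\begin{equation}\label{decay}
|u(X,t)|\le C'ae^{-c't}\qquad\text{for }t\ge4r^2.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}(a)]
The case $p=\infty$ is the maximum principle, so let $q<p<\infty$. Fix $r=R/(4M)$. Choose a continuous partition of unity $\{\chi_i\}$ on $\partial\Omega$, with $\chi_i$ supported in the cube $Q_r$ of a chart $\rho_i$ centered at time $t_i$. We can arrange that each unit interval contains boundedly many $t_i$. Let $u_i$ be the solution with data $f_i=\chi_if$. Then $u=\sum u_i$, with uniform convergence.

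Let $a_i$ and $m_i$ correspond to $f_i$, and let $Z\in T_{2r}\cap\Gamma(\xi)$ in the $i$th chart. If $\xi=\rho_i(y)$ with $y\in Q_R$, then $m_i(Z)\le a_i+C\MM_qf_i(y)$. Otherwise $x_0\ge cR$ and $m_i(Z)\le Ca_i$. The cones have bounded diameter, so Proposition \ref{P:point} gives
\[
N(u_i)\le C\,\mathbf 1_{Q_R}\,\MM_qf_i+Ca_ie^{-c|t-t_i|}.
\]
The strips $\Sigma_j=\partial\Omega\cap\{j\le t<j+1\}$ have bounded measure, and $a_i\le C\|f_i\|_p$. Since $p>q$, the maximal theorem yields
\[
\|N(u)\|_{L^p(\Sigma_j)}\le C\sum_ie^{-c|j-t_i|}\|f_i\|_p.
\]
By Young's inequality, $\|N(u)\|_p^p\le C\sum_i\|f_i\|_p^p\le C\|f\|_p^p$, which is \eqref{Dp}.
\end{proof}

Part (b) is proved in Section 7.

\section{Basic results and interior estimates}

\begin{lemma}[Interior estimates \cite{Mo,AS}]
Suppose that $r|\B|$ is bounded in a ball $B_{2r}$. Nonnegative subsolutions satisfy
\begin{equation}\label{moser}
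\sup_{B_r}v+r\Big(\fint_{B_r}|\nabla v|^2\Big)^{1/2}\le C\fint_{B_{2r}}v.
\end{equation}
Solutions are H\"older continuous in $B_r$, with scale invariant bounds. Nonnegative solutions satisfy $u(Y,s)\le Cu(X,t)$ for points of $B_r$ with $t-s\ge cr^2$. The constants depend on $n,\lambda,\Lambda,c$ and the bound for $r|\B|$.
\end{lemma}

The last inequality is iterated along Harnack chains as usual. It gives $u(Z)\le Cu(Z')$ in $\Omega$ whenever $\delta(Z),\delta(Z')\gtrsim r$, $d(Z,Z')\lesssim r$, and $Z'$ is later than $Z$ by a time $\gtrsim r^2$. This constant depends also on $\Omega$ and on $\sup\delta|\B|$.

\begin{lemma}[Maximum principle]
Let $\mathcal O\subset\Omega$ be open. Let $u\in C(\overline{\mathcal O})$ be a solution in $\mathcal O$ which tends to zero uniformly as $t\to-\infty$. Then $u(X,t)$ is at most the supremum of $u_+$ over $\partial\mathcal O\cap\{s\le t\}$.
\end{lemma}

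Indeed, for any larger level $k$, the function $(u-k)_+$ is supported up to time $t$ in a compact subset of $\mathcal O$. There $\B$ is bounded, so the energy inequality forces $(u-k)_+$ to vanish.

We need two facts from real analysis \cite{St,CR}. If $\LL$ is $\e$-small on $T$ and $v\ge0$, Carleson's embedding gives
\begin{equation}\label{embed}
\int_Tv\,\alpha^2\,\frac{dZ}{x_0}\le C\e\int_{\R^n}v^*.
\end{equation}
Since $\gamma<q$, we also have
\begin{equation}\label{kolm}
\fint_{Q_r(z)}(\MM_qf)^\gamma\le C(n,q)\sup_{s\ge r}\Big(\fint_{Q_s(z)}|f|^q\Big)^{\gamma/q}.
\end{equation}
Here the part of $f$ in $Q_{2r}(z)$ is handled by the weak type $(1,1)$ inequality. The rest of $f$ is seen only by cubes of radius $\gtrsim r$.

Finally, let $A_0$ be a constant elliptic matrix with symmetric part $S$. Put
\[
E(X,t)=t^{-1-n/2}\exp\Big(-\frac{S^{-1}X\cdot X}{4t}\Big)\quad(t>0),\qquad E=0\quad(t\le0).
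\]
Then $x_0E$ is a multiple of the derivative of the fundamental solution in the direction $Se_0$. So it solves $w_t=\di(A_0\nabla w)$ away from the origin, and a positive multiple of it is the Poisson kernel of $\{x_0>0\}$. By homogeneity,
\begin{equation}\label{gauss}
|\nabla^k\partial_t^lE(Z)|\le Cd(Z,0)^{-n-2-k-2l}.
\end{equation}

\section{A local estimate of a solution}

In this section $\LL$ is $\e$-small on a box $T$, and unmarked constants are structural. Let $\tilde A(Z)$ be the average of $A$ against a fixed smooth bump function, rescaled to $W(Z)$. Then $\tilde A$ is smooth and elliptic. Derivatives of the rescaled bump have integral zero, so
\begin{equation}\label{moll}
|A-\tilde A|+x_0|\nabla\tilde A|+x_0^2|\nabla^2\tilde A|+x_0^2|\tilde A_t|\le C\alpha\qquad\text{a.e. in }T.
\end{equation}
Put $b=1/\tilde a_{00}$ and $\boldsymbol c=b\tilde A^Te_0$. Note that the first component of $\boldsymbol c$ is $c_0=1$.

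\begin{lemma}\label{L:field}
The function and the vector field
\[
\Psi=\partial_{x_0}\big(\tfrac12x_0^2b\big),\qquad V=\partial_{x_0}(x_0\boldsymbol c)-\big(x_0\di\boldsymbol c+\tfrac12x_0^2b_t\big)e_0
\]
satisfy $\Psi_t+\di V=0$. Moreover, with $H=A^T\nabla\Psi-\Psi\B-V$,
\begin{equation}\label{field}
|\Psi/x_0-b|+|V-\boldsymbol c|+|H|\le C\alpha.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\di V=\partial_{x_0}\big(\di(x_0\boldsymbol c)-x_0\di\boldsymbol c\big)-\Psi_t=\partial_{x_0}c_0-\Psi_t=-\Psi_t.
\]
By \eqref{moll}, $\Psi/x_0=b+O(\alpha)$, $V=\boldsymbol c+O(\alpha)$ and $\nabla\Psi=be_0+O(\alpha)$. Hence $A^T\nabla\Psi=\boldsymbol c+O(\alpha)$. Also $\Psi\B=O(\alpha)$.
\end{proof}

In particular $\Psi\approx x_0$ when $\e$ is small. The next lemma is the heart of the paper.

\begin{lemma}\label{L:local}
For each $\eta>0$ there are $M\ge8$, $\e>0$ and $C_\eta$, depending only on $\eta$ and $n,\lambda,\Lambda,q$, with the following property. Let $Z=(x_0,z)$ and $r=Mx_0$. Suppose that $\LL$ is $\e$-small on $T=T_r(z)$, and that $u\in C(\overline T)$ is a solution with $f=u(0,\cdot)$. Then
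\begin{equation}\label{local}
|u(Z)|^\gamma\le C_\eta\fint_{Q_r(z)}|f|^\gamma+\eta\fint_{Q_{2r}(z)}(u^*)^\gamma.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $Z=(1,0,0)$ and $T=T_M$. For $\tau>0$ let $v=F(u)$, where $F(s)=(s^2+\tau^2)^{\gamma/2}$. Then $F''>0$ and $(F')^2\le\frac\gamma{\gamma-1}FF''$. In the weak sense,
\begin{equation}\label{sub}
\LL v=-F''(u)A\nabla u\cdot\nabla u\le0.
\end{equation}

\emph{Step 1: the identity.} Define
\[
I(w)=\int_T\big[\Psi A\nabla v\cdot\nabla w-v\,(V\cdot\nabla w+\Psi w_t)\big].
\]
Let $0\le w\in C_0^\infty(T)$ and test \eqref{sub} with $\Psi w$. By Lemma \ref{L:field}, the term containing $\Psi_t$ is
\[
-\int vw\Psi_t=-\int V\cdot(w\nabla v+v\nabla w).
\]
Therefore
\[
I(w)=-\int_Tw\big[\Psi F''(u)A\nabla u\cdot\nabla u+F'(u)H\cdot\nabla u\big].
\]
Completing the square in $\nabla u$ and using \eqref{field} and \eqref{embed}, we get
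\begin{equation}\label{ident}
I(w)\le C\int_Twv\,\alpha^2\,\frac{dZ}{x_0}\le C\e\,(\sup w)\int v^*.
\end{equation}

\emph{Step 2: the test function.} Let $A_0=\tilde A(1,0,0)$ and $\LL_0^*=-\partial_t-\di(A_0^T\nabla)$, and let $E$ be the Gaussian of $A_0$. Fix a smooth $\chi$ with $\chi=1$ for $t\le-1$, $\chi=0$ for $t\ge1$, and $\chi'<0$ in between. Let $0\le\zeta\le1$ be a smooth cutoff at scale $M$, equal to $1$ on $T_{M/4}$ and to $0$ outside $T_{M/2}$. Put
\[
\varphi(X,t)=\zeta(X,t)\,\chi(t)\,E(X,2-t).
\]
The function $x_0E(X,2-t)$ is annihilated by $\LL_0^*$. So $\LL_0^*(x_0\varphi)$ is the nonnegative function $-\zeta\chi'x_0E(X,2-t)$ plus terms with derivatives of $\zeta$. By \eqref{gauss},
\begin{equation}\label{barrier}
\LL_0^*(x_0\varphi)\ge c\,\mathbf 1_{B_{1/2}(1,0,0)}-CM^{-n-3}\qquad\text{in }T.
\end{equation}

The function $\varphi$ does not vanish on $\{x_0=0\}$, so we cut it off. For $h\le M/2$, covering by balls of radius $h/20$ and using \eqref{moser} gives
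\begin{equation}\label{strip}
\int_{\{h<x_0<2h\}\cap\,\supp\varphi}(v+x_0|\nabla v|)\le C\int_{\{h/2<x_0<3h\}\cap T}v\le Ch\int v^*.
\end{equation}
In particular $I(\varphi)$ converges absolutely. Apply \eqref{ident} to $w=\theta(x_0/h)\varphi$, where $\theta$ increases smoothly from $0$ to $1$ on $[1,2]$. The terms containing $\theta'$ are at most $C/h$ times the middle integral in \eqref{strip}. Since $v$ is continuous up to the boundary, letting $h\to0$ gives
\begin{equation}\label{upper}
I(\varphi)\le C\int_{Q_M}F(f)+C\e\int v^*.
\end{equation}

\emph{Step 3: freezing the coefficients.} Integrating \eqref{moll} vertically to height $1$ and then horizontally, we find
\begin{equation}\label{freeze}
|A-A_0|+|\tilde A-A_0|\le C_M\e^{1/2}(1+|\log x_0|)\qquad\text{in }T_M.
\end{equation}
Let $b_0=b(1,0,0)$. In $I(\varphi)$, replace $A$, $\Psi$, $V$ by $A_0$, $b_0x_0$, $b_0A_0^Te_0$. By \eqref{field}, \eqref{freeze}, and \eqref{strip} summed over dyadic $h$, the error is at most
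\[
C_M\e^{1/2}\int_{\supp\varphi}(1+|\log x_0|)(v+x_0|\nabla v|)\le C_M\e^{1/2}\int v^*.
\]
The new expression equals $b_0\int_Tv\,\LL_0^*(x_0\varphi)$. This follows by integrating its first term by parts; the factor $x_0$ removes the boundary term. Now combine \eqref{moser}, \eqref{barrier}, \eqref{upper} and the bound $\int_Tv\le M\int v^*$:
\[
v(1,0,0)\le C\int_{B_{1/2}(1,0,0)}v\le C\int_{Q_M}F(f)+\big(CM^{-n-2}+C_M\e^{1/2}\big)\int_{Q_{2M}}v^*.
\]
Since $|Q_{2M}|=CM^{n+1}$, we obtain \eqref{local} by choosing first $M$, then $\e$, and letting $\tau\to0$.
\end{proof}

We shall take $\eta\le1/4$. Then \eqref{local} implies
\begin{equation}\label{half}
|u(x_0,z)|\le C\sup_{Q_{Mx_0}(z)}|f|+\tfrac12\sup_{T_{Mx_0}(z)}|u|.
\end{equation}

\section{The pointwise bound}

\begin{proof}[Proof of Proposition \ref{P:point}]
We may assume that $a>0$. Let $K$ be the supremum of $|u|/m$ over $T_{2r}\cup\partial'T_{2r}$. It is finite, because $u$ is bounded and $m\ge a$.

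Let $(x_0,z)\in\partial'T_{2r}$. A cube $Q_s(z)$ with $s\ge x_0$ can meet $Q_r$ only if $s\ge r$. So $m\le2a$ on $\partial'T_{2r}$, and the maximum principle gives
\begin{equation}\label{outside}
|u|\le2Ka\qquad\text{in }\Omega\setminus T_{2r}.
\end{equation}
Hence $|u|\le2Km$ throughout $T_R$. On any box contained in $T_R$ this implies
\[
u^*\le2K(a+\MM_qf).
\]
Now let $Z=(x_0,z)\in T_{2r}\cup\partial'T_{2r}$, so that $T_{Mx_0}(z)\subset T_R$. Lemma \ref{L:local}, H\"older's inequality and \eqref{kolm} give
\[
|u(Z)|^\gamma\le\big(C_\eta+C_1\eta K^\gamma\big)\,m(Z)^\gamma.
\]
Here $C_1$ depends only on $n$ and $q$, and in particular not on $M$. We fix $\eta=\min\{1/4,1/(2C_1)\}$, and with it $M$. Then $K^\gamma\le C_\eta+K^\gamma/2$, so $K^\gamma\le2C_\eta$. Together with \eqref{outside}, this proves \eqref{point}.

By the maximum principle, $u=0$ for $t\le-r^2$. To prove \eqref{decay}, suppose that $|u|\le\beta$ for $t\ge t_0$, where $t_0\ge4r^2$. Let $h=R/(8M)$. Applying \eqref{half} in the chart at a nearest boundary point, we see that $|u|\le\beta/2$ wherever $\delta\le h$ and $t\ge t_0+2R^2$.

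Next take a point with $\delta>h$ and $t\ge t_0+3R^2$. The slices have bounded diameter, so a Harnack chain of bounded length leads to it from a point with $\delta=h$ at time $t-R^2$. Apply Harnack's inequality to $\beta\pm u$. We conclude that $|u|\le(1-c)\beta$ for all $t\ge t_0+3R^2$. Iterating from $t_0=4r^2$ and $\beta=Ca$ gives \eqref{decay}.
\end{proof}

\section{The parabolic measure}

We work in a chart, with $M$ as fixed above. Until the final proof all constants are structural, and $\e$ will be decreased finitely many times.

Let $s\le R/(4M)$. If the data of $u$ are supported in $Q_s$, then
\begin{equation}\label{compare}
|u(Z)|\le2\,\omega^Z(Q_{4Ms})\sup_{\partial'T_s}|u|\qquad\text{for }Z\in\Omega\setminus T_s.
\end{equation}
To see this, let $U$ be a solution with continuous data between $\mathbf 1_{Q_{2Ms}}$ and $\mathbf 1_{Q_{4Ms}}$. By \eqref{half} applied to $1-U$, we have $U\ge1/2$ on $\partial'T_s$. The maximum principle now gives \eqref{compare}.

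Let $s\le R/(8M)$ and $Z\notin T_{2s}$. By \eqref{compare} at scale $2s$, \eqref{point} and duality, $\omega^Z$ has a density $k$ on $Q_s$, and
\begin{equation}\label{weakRH}
\Big(\fint_{Q_s}k^{q'}\Big)^{1/q'}\le C\,\frac{\omega^Z(Q_{8Ms})}{|Q_s|}.
\end{equation}
It remains to prove doubling. In \cite{DH} this is quoted from \cite{HL}. We give a direct argument, which exploits the faster decay of solutions whose data have mean zero.

\begin{lemma}\label{L:approx}
Given $g\in C_0^\infty(\R^n)$, $J\ge1$ and $\eta>0$, there are $M'\ge J$ and $\e>0$ with the following property. Suppose that $\LL$ is $\e$-small on $T_{M'}$, and that $u\in C(\overline{T_{M'}})$ is a solution with $u=g$ on $Q_{M'}$ and $|u|\le\sup|g|$. Then $|u-u_0|\le\eta$ on $\overline{T_J}$, where $u_0$ is the Poisson integral of $g$ for the constant matrix $A_0=\tilde A(1,0,0)$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_j$ with $M'\to\infty$ and $\e\to0$. By \eqref{freeze} we may assume that the matrices converge to a constant one and the drifts to zero, locally uniformly in $\{x_0>0\}$. By \eqref{half},
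\[
\sup_{T_s(z)}|u_j-g(z)|\le C\osc_{Q_{2Ms}(z)}g+\tfrac12\sup_{T_{2Ms}(z)}|u_j-g(z)|.
\]
Iteration gives a common modulus of continuity at the boundary. By the interior estimates, a subsequence converges locally uniformly in $\{x_0\ge0\}$. The limit is a bounded solution of the limiting equation with data $g$. Such a solution is unique by \eqref{half}, so it is the Poisson integral. This is a contradiction, since Poisson integrals depend continuously on the matrix.
\end{proof}

\begin{lemma}\label{L:doubling}
Let $r$ be at most a small structural multiple of $R$, and let $Z_r=(r,0,r^2)$. Then $\omega^{Z_r}(Q_r)\ge c$, and $\omega^{Z_r}(Q_{2s})\le C\omega^{Z_r}(Q_s)$ for $0<s\le r$.
\end{lemma}

\begin{proof}
Rescale to $r=1$. Fix $\beta\in C_0^\infty(Q_2)$ with $\mathbf 1_{Q_1}\le\beta\le1$, and put
\[
\beta_s(x,t)=s^{-n-1}\beta(x/s,t/s^2),\qquad D(s)=\int\beta_s\,d\omega^{Z_1}.
\]
Thus $\omega^{Z_1}(Q_s)\le s^{n+1}D(s)\le\omega^{Z_1}(Q_{2s})$. It suffices to find a structural $\theta>0$ such that $D(\theta)\ge c$ and
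\begin{equation}\label{ratio}
D(2s)\le\sqrt2\,D(s)\qquad\text{for }s=\theta,\ \theta/2,\ \theta/4,\dots
\end{equation}

The function $g=\beta_1-\beta_2$ has mean zero. By \eqref{gauss}, its Poisson integral is at most $CJ^{-n-2}$ in absolute value on $\partial'T_J$, for large $J$. Apply Lemma \ref{L:approx} at scale $s$, with $\eta=J^{-n-2}$. It bounds the solution with data $\beta_s-\beta_{2s}$ by $Cs^{-n-1}J^{-n-2}$ on $\partial'T_{Js}$. Put $J'=4MJ$. Then \eqref{compare} at scale $Js$ gives
\[
|D(2s)-D(s)|\le CJ^{-1}D(J's),
\]
provided $s$ and $\e$ are small depending on $J$. The constant $C$ is independent of $J$. Fix $J$ so that $J'$ is a power of $2$ and $CJ^{-1}\sqrt{J'}\le1/4$.

Suppose that the inequality in \eqref{ratio} holds at the scales $2s,4s,\dots,J's/2$. Then $D(J's)\le\sqrt{J'}D(2s)$, so $D(2s)\le D(s)+D(2s)/4$. Hence the inequality holds at scale $s$ too.

To start this induction, note that the Poisson integral of $\beta_s$ at $Z_1$ tends to a positive limit as $s\to0$. The convergence and the lower bound are uniform over the elliptic matrices $A_0$. Fix $\theta$ so small that the previous paragraphs apply for $s\le\theta$, and that this integral is within $1\%$ of its limit for $s\le J'\theta$. Apply Lemma \ref{L:approx} to the finitely many functions $\beta_s$ with $s=\theta,2\theta,\dots,J'\theta$. It puts these values of $D(s)$ within $2\%$ of the same limit. This gives $D(\theta)\ge c$ and starts the induction.
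\end{proof}

To change the pole we need a Carleson estimate. Its proof is the classical one \cite{Sa}.

\begin{lemma}\label{L:pole}
Let $r$ be as in Lemma \ref{L:doubling}. If $f\ge0$ is supported in $Q_{r/4}$, then $u\le Cu(Z_r)$ in $\Omega\setminus T_{r/2}$.
\end{lemma}

\begin{proof}
For $r/4\le s\le r/2$ let $\Theta(s)=\sup_{\Omega\setminus T_s}u$. By the maximum principle, $\Theta(s)=\sup_{\partial'T_s}u$. Let $r/4\le s'<s$ and $Y=(y_0,y)\in\partial'T_s$. If $My_0\le s-s'$, then $T_{My_0}(y)$ misses $T_{s'}$, and \eqref{half} gives $u(Y)\le\Theta(s')/2$. Otherwise a Harnack chain of length $O(\log(r/(s-s')))$ leads from $Y$ to $Z_r$. Thus, for some $\nu>0$,
\[
\Theta(s)\le\tfrac12\Theta(s')+C\Big(\frac r{s-s'}\Big)^\nu u(Z_r).
\]
Iterate this along $s_j=(1+\vartheta^j)r/4$, where $\vartheta<1$ and $\vartheta^\nu>1/2$. Since $\Theta$ is bounded, we obtain $\Theta(r/2)\le Cu(Z_r)$.
\end{proof}

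\begin{proof}[Proof of Theorem \ref{T:main}(b)]
Let $Z^+$ be a corkscrew point of $\Delta_\varrho$, and use the chart at any $\xi\in\Delta_\varrho$. Take $r=c\varrho$ so small that Lemma \ref{L:doubling} applies, $Z^+\notin T_r$, and $Z^+$ is later than $Z_r$ by at least $\varrho^2/2$. A Harnack chain gives $\omega^{Z_r}\le C\omega^{Z^+}$. Lemma \ref{L:pole} gives the reverse inequality on $Q_{r/4}$.

By Lemma \ref{L:doubling}, $\omega^{Z^+}$ is therefore doubling on balls centered at $\xi$ of radius at most $c\varrho$. Also $\omega^{Z^+}(\Delta_{c\varrho}(\xi))\ge c$, which gives doubling for all larger radii. Doubling turns \eqref{weakRH} into the reverse H\"older inequality on the small balls. A larger ball in $\Delta_\varrho$ is covered by boundedly many small ones of comparable radius and has parabolic measure comparable to $1$. So the inequality holds there as well.
\end{proof}

\end{document}
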